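# Congruence subgroups and automorphism groups of the sixth Painlevé transcendent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brezhnev uniformized the Picard–Hitchin solutions of the sixth Painlevé equation by theta-constants and described the groups of Picard's functions. We determine, for all values of the parameters, which solutions are invariant under a congruence subgroup. Apart from the Picard–Hitchin class and solutions with at most two branches, they are one four-branch family and an explicit list of Riccati solutions. We also prove that the full automorphism group of a solution lies in $\Gamma(2)$ if the solution is transcendental, or is algebraic, not of Riccati type, and has more than four branches. Among Picard's and Hitchin's solutions exactly one has a larger group. It comes from Legendre's modular equation of degree three.

## 1. Introduction

Every solution of the sixth Painlevé equation

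$$
\begin{aligned}
y_{xx}={}&\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-x}\Big)y_x^2-\Big(\frac1x+\frac1{x-1}+\frac1{y-x}\Big)y_x\\
&+\frac{y(y-1)(y-x)}{x^2(x-1)^2}\Big\{\alpha-\beta\frac{x}{y^2}+\gamma\frac{x-1}{(y-1)^2}-\Big(\delta-\frac12\Big)\frac{x(x-1)}{(y-x)^2}\Big\}
\end{aligned}\tag{1}
$$

becomes a meromorphic function $y(\tau)$ on the upper half-plane $\mathbb H$ under the substitution $x=\vartheta_4^4(\tau)/\vartheta_3^4(\tau)$. Two groups are attached to it:

$$
G_y=\{g\in \mathrm{PSL}_2(\mathbb R): y\circ g=y\},\qquad G=G_y\cap\Gamma(2).
$$

The index $d=[\Gamma(2):G]$ is the number of branches of $y(x)$. If $y$ is algebraic, $G$ uniformizes its curve.

### 1.1. Motivation

Brezhnev [1] uniformized the algebraic solutions of Picard ($\alpha=\beta=\gamma=\delta=0$) and Hitchin ($\alpha=\beta=\gamma=\delta=\frac18$) by theta-constants. Picard's functions are

$$
y=-\frac{\vartheta_4^2(\tau)}{\vartheta_3^2(\tau)}\,
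\frac{\theta_2^2\big(\frac{\nu\tau+\mu}{2N}\big|\tau\big)}{\theta_1^2\big(\frac{\nu\tau+\mu}{2N}\big|\tau\big)} .\tag{2}
$$

His theorem on groups [1, Sect. 6.2] states that for these functions $G_y$ equals $G$ and is a free congruence subgroup of $\Gamma(2)$. Beyond a few examples, the uniformization of other algebraic solutions is left open [1, Sect. 8]. We treat both assertions of that theorem for arbitrary parameters.

The congruence property is settled completely in Theorem 5. In particular, none of the 45 exceptional solutions in the Lisovyy–Tykhyy classification [13] can be uniformized by such theta-constants.

The equality $G_y=G$ is proved for all transcendental solutions (Theorem 7). It is also proved for all algebraic solutions with $d\ge3$ that are not of Riccati type, outside one four-branch family (Theorem 8). That family does contain exceptions. One of them is (2) with $(\nu,\mu,N)=(3,1,3)$, so the statement in [1] needs a correction (Theorem 11).

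### 1.2. Earlier work

The modular nature of the Picard–Hitchin curves goes back to Hitchin [9]; see also Mazzocco [15] and Boalch [3]. Trace functions on cusps are taken from [4, 14]. The recurrence in Lemma 2 is used in [6, 13], and Lemma 1 is Larcher's [12]. Our proofs do not use the computer-assisted classification of [13]. The exceptional curve of Theorem 11 is known as a Painlevé curve (solution 3D in [2]), and level-three structures on Picard's solutions are studied in [16, 18]. We have not found the results below in this literature.

### 1.3. Outline of the work

Section 2 collects the quoted facts, and Section 3 studies the monodromy data around one cusp. Section 4 classifies the congruence groups. Section 5 treats $G_y$, and Section 6 applies the results to Picard's and Hitchin's equations.

## 2. Background material

### 2.1. Monodromy data

The monodromy data of a solution form a point of the cubic surface

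$$
S:\quad XYZ+X^2+Y^2+Z^2-\omega_XX-\omega_YY-\omega_ZZ+\omega_4=4,\tag{3}
$$

whose coefficients depend on $\alpha,\beta,\gamma,\delta$. We use three known facts.

**(F1)** [10] The map from solutions to $S$ is a minimal resolution of singularities. It turns analytic continuation into the action of even words in the involution $X\mapsto\omega_X-X-YZ$ and its two analogues. Solutions over singular points are said to be of *Riccati type*. They fill projective lines, on each of which $\Gamma(2)$ acts through the projective monodromy of a hypergeometric equation. For any other solution, $G$ is the stabilizer of $(X,Y,Z)$.

**(F2)** [10, 13] The coefficients of (3) determine the parameters up to Okamoto's affine Weyl group, and the corresponding Bäcklund transformations preserve $(X,Y,Z)$. Picard's parameters give the *Cayley cubic* $\omega_X=\omega_Y=\omega_Z=\omega_4=0$. Its smooth points therefore correspond to the Bäcklund transforms of Picard's solutions, which we call the *PH-class*. In this class $2\delta-2\beta\in\mathbb Z$.

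**(F3)** [11], [8, Table 1] Consider a smooth point whose trace attached to $x=0$ is $X=2\cos\pi\sigma$, with $0<\sigma<1$. Suppose that the conic obtained by fixing $X$ is nondegenerate; this excludes $\sigma=\pm\sqrt{2\beta}\pm\sqrt{2\delta}$. Then $y\sim c\,x^{1-\sigma}$ with $c\neq0$. The corresponding behaviours at $1$ and $\infty$ are $1-y\sim c(1-x)^{1-\sigma}$ and $y\sim c\,x^\sigma$.

The symmetries $(x,y)\mapsto(1-x,1-y)$ and $(x,y)\mapsto(1/x,1/y)$ permute the points $0,1,\infty$ together with the parameters

$$
\alpha_0=\beta,\qquad\alpha_1=\gamma,\qquad\alpha_\infty=\alpha .
$$

They conjugate $G$ and $G_y$ by elements of $\Gamma(1)$.

### 2.2. Cusps and the trace function

A *cusp* is a primitive vector $u\in\mathbb Z^2$, up to sign. Its class modulo 2, called its *type*, determines whether it lies over $x=0$, $1$ or $\infty$. Cusps $u,v$ are *neighbours* if $\det(u,v)=\pm1$.

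A point of $S$ gives the values of a function $f$ at three mutual neighbours. It extends uniquely to all cusps so that

$$
f(u+v)+f(u-v)+f(u)f(v)=\omega_{u+v}\tag{4}
$$

for all neighbours $u,v$. Here $\omega_w$ is $\omega_X$, $\omega_Y$ or $\omega_Z$, according to the type of $w$. For solutions not of Riccati type, $G$ is the stabilizer of $f$ in $\Gamma(2)$. Changing the sign of $f$ on two types gives a function of the same kind with the same group.

The stabilizer of $u$ in $\Gamma(2)$ is generated by $T_u\colon v\mapsto v+2\det(u,v)u$. The *width* $m(u)$ is the least $m\ge1$ with $T_u^m\in G$. We call $u$ *narrow* if $m(u)=1$ and *wide* otherwise. For neighbours $u,v$, the elements $T_u,T_v$ generate $\Gamma(2)$. So if $d>1$, two neighbours are never both narrow.

On the Cayley cubic,

$$
f(u)=-2\cos2\pi\langle\xi,u\rangle\tag{5}
$$

for some $\xi\in\mathbb C^2$. The algebraic solutions of the PH-class are those with $\xi\in\mathbb Q^2$.

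### 2.3. Congruence subgroups

By Wohlfahrt's theorem [20], a congruence subgroup of $\Gamma(2)$ contains $\Gamma(2M)$, where $M$ is the least common multiple of its widths $m(u)$.

**Lemma 1** ([12]). *Let $G\supset\Gamma(N)$. The $p$-part of $m(u)$ depends only on $u$ modulo the $p$-part of $N$. Hence, if all widths are prime powers, they are powers of one prime.*

*Proof.* In $\mathrm{SL}_2(\mathbb Z/N)=\prod_p\mathrm{SL}_2(\mathbb Z/p^{e_p})$, the components of $T_u$ generate the Sylow subgroups of the cyclic group $\langle T_u\rangle$. The intersection of this group with the image of $G$ is the product of its Sylow subgroups. This gives the first claim, and the Chinese remainder theorem gives the second. ∎

## 3. Traces around a cusp

In this section $y$ is not of Riccati type and $1<d<\infty$.

**Lemma 2.** *Let $u$ have width $m>1$, let $v$ be a neighbour of $u$, and put $a_j=f(v+ju)$. Then*

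$$
f(u)=-(\lambda+\lambda^{-1}),\qquad a_j=c_j+A\lambda^j+B\lambda^{-j},\tag{6}
$$

*where $\lambda^2$ is a primitive $m$-th root of unity, $c_j$ depends only on the parity of $j$, and $AB\ne0$. Moreover:*

(a) *If $v+ju$ is narrow, then $A\lambda^j=B\lambda^{-j}$. All such $j$ lie in one class modulo $m$.*

(b) *Among the $m$ terms of a given parity in a period $2m$, no value occurs more than twice.*

*Proof.* By (4), the expression $a_{j+1}+a_{j-1}+f(u)a_j$ depends only on the parity of $j$. The width is the least $m$ with $a_{j+2m}=a_j$ for all $j$. So the differences $b_j=a_{j+2}-a_j$ form a nonzero periodic solution of the homogeneous recurrence.

If $f(u)=\mp2$, periodicity gives $b_j=(\pm1)^jb_0$. Then $a_{2j}=a_0+jb_0$ is not periodic, a contradiction. This proves (6) with $(A,B)\neq(0,0)$. In particular, the value of $f$ at any wide cusp is an algebraic integer in $(-2,2)$.

If $w=v+ju$ is narrow, then $f(u+w)=f(u-w)$. This says $a_{j+1}=a_{j-1}$, which is (a). If $AB=0$, then by (a) all neighbours of $u$ are wide. All $a_j$ are then real, so $B=\bar A$ and $A=B=0$, a contradiction. Finally, (b) holds because $a_j=\mathrm{const}$ is a quadratic equation for $\lambda^j$. ∎

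Call a wide cusp *balanced* if $c_0=c_1=0$ and $AB=1$. For $m\ge5$, part (a) lets us choose $v$ so that $v,\dots,v+3u$ are wide. Put $\varepsilon=\lambda-\lambda^{-1}$.

**Lemma 3.** (a) *Let $m\ge6$, with $v$ so chosen. If $\varepsilon^2$ divides $a_2-a_0$ and $a_3-a_1$ in the ring of algebraic integers, then $u$ is balanced.*

(b) *A balanced cusp of width $m$ has a neighbour whose width is divisible by $m$. If this neighbour is also balanced, then $S$ is the Cayley cubic.*

*Proof.* (a) From (6),

$$
\varepsilon^2\lambda A=b_1-\lambda^{-1}b_0,\qquad \varepsilon^2\lambda^{-1}B=b_1-\lambda b_0 .
$$

So $A$ and $B$, and then $c_0$ and $c_1$, are algebraic integers.

An automorphism of $\mathbb C$ takes $f$ to a solution of a relation (4) with the same group. The estimates below therefore hold for all conjugates.

Since $a_0,\dots,a_3$ are real, $B=\bar A$ and the $c_j$ are real. Thus $a_j=c_j+2|A|\cos\varphi_j$. For $j$ of fixed parity, $\varphi_j$ runs through a coset of $\frac{2\pi}m\mathbb Z$. Narrow cusps can occur only at $\varphi_j\in\pi\mathbb Z$, and $|a_j|<2$ at all wide cusps.

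For even $m$, one parity class contains no narrow cusp. For odd $m$, each class contains at most one per period. Comparing the largest and smallest wide values in such a class gives

$$
|A|<\frac1{\cos(\pi/m)}\quad(m\text{ even}),\qquad
|A|<\frac{2}{\cos(\pi/m)+\cos(2\pi/m)}\quad(m\text{ odd}).
$$

Both bounds are below $\sqrt2$. So all conjugates of the algebraic integer $AB-1$ lie in $(-1,1)$, and $AB=1$.

In each parity class there are wide cusps with $\varphi_j$ within $2\pi/m$ of $0$ and of $\pi$. Hence $|c_j|<2-2\cos(2\pi/m)\le1$ for all conjugates, and $c_j=0$.

(b) We have $a_j=A\lambda^j+(A\lambda^j)^{-1}$. Some neighbour is wide, so $A$ is a root of unity. The numbers $(A\lambda^j)^2$ fill a coset of the group of $m$-th roots of unity, and this coset contains an element of order divisible by $m$. For that $j$, Lemma 2 shows that $v+ju$ is wide and that its width is this order.

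The equalities $c_0=c_1=0$ say that $\omega$ vanishes on the two types other than that of $u$. So two balanced neighbours give $\omega_X=\omega_Y=\omega_Z=0$. Substituting $f(u),a_0,a_1$ into (3) gives $\omega_4=0$. ∎

**Corollary 4.** *If some width is not a prime power, then $y$ belongs to the PH-class.*

*Proof.* For such a width, $\varepsilon$ is a unit. So Lemma 3(a) applies both to the cusp and to the neighbour given by Lemma 3(b). ∎

## 4. Congruences for Painlevé groups

If $d\le2$, then $G\supset\Gamma(4)$. All other cases are covered by the following theorem.

**Theorem 5.** *Let $y$ be a solution of (1), with arbitrary parameters and $d\geq3$. The group $G_y$ contains a principal congruence subgroup if and only if one of the following holds.*

1. *$y$ is an algebraic solution of the PH-class.*
2. *Up to changing the signs of two coordinates, the orbit of $(X,Y,Z)$ is $\{(1,1,1),(s,1,1),(1,s,1),(1,1,s)\}$ with $s\ne1$. In this case $G$ is conjugate to $\Gamma(2)\cap\Gamma_0(3)$.*
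3. *$y$ is of Riccati type, and its projective hypergeometric monodromy group $\Delta$ is one of the following:*
   - *the cyclic monodromy group of $x^a(1-x)^b$, where $8a+16b$ and $16a+8b$ are integers;*
   - *a dihedral group of order $4$ or $8$;*
   - *$A_4$ with all three local monodromies of order $3$, or $A_5$ with all three of order $5$.*

Note that $G_y$ contains a principal congruence subgroup exactly when $G$ does.

### 4.1. Proof for solutions not of Riccati type

In case 1, formula (5) shows that $G$ is a congruence group. In case 2, after the change of signs, $f$ equals $s$ on one line modulo 3 and equals $1$ elsewhere. So $G$ is the stabilizer of that line.

Conversely, let $G$ be a congruence group. By Corollary 4 and Lemma 1, we may assume that all widths are powers of one prime $p$. Let $M$ be the largest width, so that $G\supset\Gamma(2M)$. By Lemma 3(b), $S$ is the Cayley cubic once all cusps of width $M$ are shown to be balanced.

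**The case of odd $p$.** Here $f$ consists of three functions $f_X,f_Y,f_Z$ of $\pm u\bmod M$, one for each type. The width depends only on $u\bmod M$.

We first reduce to a single function. The group $\mathrm{SL}_2(\mathbb Z)$ maps onto $\mathrm{SL}_2(\mathbb Z/2)\times\mathrm{SL}_2(\mathbb Z/M)$. So for all neighbours $u,v$ and every ordering of the letters $X,Y,Z$,

$$
f_Z(u+v)+f_Z(u-v)+f_X(u)f_Y(v)=\omega_Z .\tag{7}
$$

Interchanging $X$ and $Y$ shows that the vectors $(f_X,f_Y,f_Z)$ at $u$ and at $v$ are proportional. At a wide cusp no component vanishes, because the width is odd.

Each Farey triangle has at least two wide vertices. Hence the wide cusps form a connected graph, to which every narrow cusp is adjacent. It follows that $(f_X,f_Y,f_Z)=(\kappa_X,\kappa_Y,\kappa_Z)f_*$ for one function $f_*$ and nonzero constants $\kappa_X,\kappa_Y,\kappa_Z$.

Suppose $\kappa_Y^2\ne\kappa_Z^2$. Subtracting two instances of (7) shows that $f_*(u)f_*(v)$ has the same nonzero value on all pairs of neighbours. Then $f_*$ is constant and $d=1$, a contradiction. So the three squares are equal. After a change of signs, $f$ is a single function of $\pm u\bmod M$, and $\omega_X=\omega_Y=\omega_Z=\omega$.

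The sequence $a_j$ now has the odd period $M$. Thus in (6) we have $\lambda^M=1$ and $c_0=c_1=c$, and

$$
f(u)+2=(1-\lambda)(1-\lambda^{-1}),\qquad \omega=c\,(f(u)+2).\tag{8}
$$

*If $M\ge7$,* let $u$ have width $M$. By (8), $\varepsilon^2$ divides $f(w)+2$ for every wide $w$. So $u$ is balanced by Lemma 3(a).

*If $M=5$,* the function $f$ takes only two values at wide cusps. By Lemma 2(b), a wide cusp $u$ has a narrow neighbour, which we take as $v$. Then $A=B$ and

$$
\{a_1,a_2\}=\{-\lambda-\lambda^{-1},\,-\lambda^2-\lambda^{-2}\}.
$$

This gives $(A,c)=(-1,0)$ or $(1,1)$. If $\omega\ne0$, then $\omega=f(u)+2$ for every wide $u$. This is impossible, since both values occur. So $\omega=0$ and all wide cusps are balanced.

*If $M=3$,* there are four classes $\pm u\bmod 3$, and any two are represented by neighbours. At most one class is narrow, and $f=1$ on the others by (8). Since $f$ is not constant, we are in case 2.

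**The case $p=2$.** If $M=2$, then $d\ge3$ forces $G=\Gamma(4)$. All widths are then 2, so $f\equiv0$, which contradicts $d\geq3$.

Let $M\ge4$. Modulo $2M$, the matrix $T_u^{M/2}$ depends only on the type of $u$. So the cusps of a given type either all have width $M$ or all have smaller width. Let $u$ have width $M$. Then $\lambda$ is a primitive $2M$-th root of unity.

*Suppose $M\ge8$.* The values of $f$ at cusps of width $M$ are $\lambda^k+\lambda^{-k}$ with $k$ odd. They are congruent to one another modulo $\varepsilon^2$, because

$$
\lambda^k+\lambda^{-k}-\lambda^l-\lambda^{-l}=\lambda^{-k}(\lambda^{k+l}-1)(\lambda^{k-l}-1).
$$

The values at wide cusps of smaller width $m$ are $0$ or unit multiples of $\varepsilon^{M/m}$. These are divisible by $\varepsilon^2$. So $u$ is balanced by Lemma 3(a).

*Suppose $M=4$.* The values at wide cusps are $0$ for width 2 and $\pm\sqrt2$ for width 4. One parity class of neighbours of $u$ contains no narrow cusp. By Lemma 2(b), it takes each of $\pm\sqrt2$ twice. In this class $c_j=0$ and $4AB=a_j^2+a_{j+2}^2=4$, so $A\lambda^j$ is a primitive eighth root of unity.

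In the other class $A\lambda^j$ runs through the fourth roots of unity, and the values are $c+2,\ c,\ c-2,\ c$. Three distinct values occur, so this type does not have width 4. The two cusps with value $c$ are wide by Lemma 2(a). Hence $c=0$ and $u$ is balanced. ∎

### 4.2. Proof for solutions of Riccati type

A Möbius transformation fixing three points is trivial. Since $d\ge3$, the normal core of $G$ is the kernel $K$ of $\Gamma(2)\to\Delta$. We must decide when $K$ is a congruence group, and we may assume that $\Delta$ is finite.

Suppose that a modular unit for a congruence group has coefficients in a number field. Then its denominators are bounded [19, Theorem 3.52]. If its leading coefficient is 1 and some power of it has integral coefficients, Gauss's lemma shows that it has integral coefficients itself. Below, $q=e^{\pi i\tau}$ and $1-x=16q-128q^2+\cdots$.

*Cyclic $\Delta$.* Here $K$ is the stabilizer of $x^a(1-x)^b$ for some $a,b\in\mathbb Q$. This function is proportional to $q^b\big(1-(16a+8b)q+\cdots\big)$. So $16a+8b\in\mathbb Z$ is necessary, and by symmetry so is $8a+16b\in\mathbb Z$. Conversely, these conditions describe the monomials in $x^{1/8}$, $(1-x)^{1/8}$ and $(x-x^2)^{1/24}$, which are classical eta-quotients.

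*Dihedral $\Delta$ of order $2r\geq4$.* Up to a permutation of $0,1,\infty$, the group $K$ is the stabilizer of

$$
\psi=\big(\sqrt x+i\sqrt{1-x}\big)^{2/r}=1+\frac{8i}rq^{1/2}-\frac{32}{r^2}q+\cdots .
$$

Integrality forces $r\in\{2,4\}$. For $r=4$ we have $\psi=\big(\vartheta_3(2\tau)+i\vartheta_2(2\tau)\big)/\vartheta_3(\tau)$, and the case $r=2$ is its square.

*$\Delta=A_4$, $S_4$ or $A_5$.* The widths of $K$ are the orders of the three local monodromies. These are prime powers, so by Lemma 1 they must be powers of one prime $p$.

Three elements of 2-power order with product 1 generate none of these groups; for $S_4$, pass to the quotient $S_3$. Elements of order 3 do not generate $S_4$, and the triangle group $(3,3,3)$ is solvable. This leaves $\Delta=\mathrm{PSL}_2(\mathbb F_p)$ with $p=3$ or $5$ and all three orders equal to $p$.

Two generators are then simultaneously conjugate under $\mathrm{GL}_2(\mathbb F_p)$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ with $c\ne0$. Their product has order $p$ only for $c=-4$. So the kernel is unique. Reduction of $\Gamma(2)$ modulo $p$ is a homomorphism of this kind, and therefore $K=\Gamma(2p)$. ∎

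### 4.3. Consequences

**Corollary 6.** *An algebraic solution of (1) is a rational function of $x(\tau)$ and finitely many functions (2) if and only if $d\le2$ or it is listed in Theorem 5. Every other solution that is algebraic over $\overline{\mathbb Q}(x)$ has $q$-expansions with unbounded denominators.*

*Proof.* The function $x$ and the functions (2) with a given $N$ generate the function field of $\Gamma(2N)$. This proves the first claim.

For the second, multiply $y$ by a polynomial in $x$ to remove its poles in $\mathbb H$ and at the chosen cusp. Then apply the theorem of Calegari, Dimitrov and Tang [5]: a modular function for a finite-index subgroup, holomorphic on $\mathbb H$, whose coefficients lie in a number field and have bounded denominators, is a congruence function. ∎

The 45 exceptional solutions of [13] have at least five branches, are not of Riccati type, and lie outside the PH-class. So all of them, with all their Bäcklund transforms, have noncongruence groups. The same holds for the three-branch family, which includes the example whose inversion problem is postponed in [1, Sect. 8].

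## 5. Automorphism groups

For $g\in G_y$ put $\tilde x=x\circ g$. Then $y$ satisfies (1) both as a function of $x$ and as a function of $\tilde x$. Our arguments compare these two equations.

### 5.1. Transcendental solutions

**Theorem 7.** *If a solution of (1) is transcendental over $\mathbb C(x)$, then $G_y=G$.*

*Proof.* Suppose that $\tilde x\neq x$. Put $C=\dot x/(x(x-1))$, where the dot refers to any independent variable. Equation (1) becomes

$$
\ddot y=\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-x}\Big)\dot y^2+\Big(\frac{\dot C}C-\frac{\dot x}{y-x}\Big)\dot y+C^2y(y-1)(y-x)\{\cdots\},\tag{9}
$$

with the same braces as in (1). It also holds with $\tilde x$ and $\tilde C$.

*Step 1: $\tilde x$ is algebraic over $\mathbb C(x)$.* Take $\tau$ as the variable. The differential field $E=\mathbb C(x,\dot x,\ddot x,y,\dot y)$ has transcendence degree at most 5. The second copy of (9) is a second-order equation for $\tilde x$ over $E$.

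The third-order equation of Klein's invariant $J$ is strongly minimal [7]. That is, a solution generates an extension of transcendence degree 0 or 3 over any differential field containing $\mathbb C$. So $\tilde x$ is algebraic over $E$.

Hence $J(\tau)$, $J(g\tau)$ and their first two derivatives are algebraically dependent. By Pila's theorem [17], this happens only for $g\in\mathrm{PGL}_2(\mathbb Q)$. The claim follows.

*Step 2: if $\tilde C/C$ is constant, then $\tilde x=1-x$ and $\tilde C=-C$.* The primitive $L=\log(1-1/x)$ of $C$ maps $\mathbb H$ onto $\mathbb C\setminus2\pi i\mathbb Z$. The function $L\circ g=cL+c'$ has the same image. So $c=\pm1$ and $c'\in2\pi i\mathbb Z$. The case $c=1$ gives $\tilde x=x$, and $c=-1$ gives $\tilde x=1-x$.

*Step 3: poles of $y$.* Now take $x$ as the variable, and let $F$ be the algebraic closure of $\mathbb C(x)$. Subtracting the two copies of (9) gives

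$$
\dot y^2+P(y)\dot y+Q(y)=0,\qquad P\in F[y],\quad Q\in F(y).\tag{10}
$$

Here $\deg P\le2$, and the coefficient of $y^2$ in $P$ vanishes only if $\tilde C/C$ is constant. If $\alpha=0$, then $Q=O(y^3)$ at infinity. If $\beta=\gamma=0$, then $Q$ is a polynomial.

By (10), $F(y,\dot y)$ is a function field of one variable over $F$. Take a place with valuation $v$ and local parameter $t$, at which $v(y)=-l<0$. Put $s=v(\dot t)$.

If $s\ge1$, then $v(\dot y)\ge v(y)$ and $v(\ddot y)\ge v(y)$. In this case (9) forces $\alpha=0$.

If $s\le0$, then $v(\dot y)=s-l-1$. Multiplying (9) by $y/\dot y^2$ gives

$$
\frac{l+1-s}l=\frac32+\alpha C^2\frac{y^4}{\dot y^2}\,(1+o(1))+o(1).
$$

For $\alpha\neq0$ this forces $v(\dot y)=-2l$ and $\dot y^2\sim2\alpha C^2y^4$. The same holds with $\tilde C$, so $\tilde C=\pm C$. For $\alpha=0$ it forces $v(\dot y)=-3l/2$. Then the coefficient of $y^2\dot y$ in (10) must vanish, so $\tilde C/C$ is again constant.

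Thus, unless $\tilde x=1-x$, we have $\alpha=0$ and $\dot y/y$ is regular at all poles of $y$. In every case $v(\dot y)\ge2v(y)$.

*Step 4.* By symmetry, the same alternative holds at $y=0$ with the exception $\tilde x=x/(x-1)$, and at $y=1$ with the exception $\tilde x=1/x$. At most one of the three exceptions occurs, so we may assume that these last two do not.

Then $\beta=\gamma=0$, and $\dot y/(y(y-1))$ is regular where $y=0$, $1$ or $\infty$. By (10) it is regular at all other places too. So it is a nonzero element of $F$.

Step 3 now gives $\alpha\ne0$ and $\dot y=\pm\sqrt{2\alpha}\,C\,y(y-1)$. Since $y\circ g=y$, we get $\tilde C=C$. This contradicts Step 2. ∎

### 5.2. Algebraic solutions

**Theorem 8.** *Let $y$ be an algebraic solution of (1), not of Riccati type, with $d\ge3$. Then $G_y=G$, unless $G$ is conjugate to $\Gamma(2)\cap\Gamma_0(3)$. In particular, $G_y=G$ whenever $d>4$.*

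Let $y(u)$ be the value of $y$ at a cusp $u$. Let $h(u)>0$ be the order of vanishing of $y-y(u)$, or of $1/y$ at a pole. It is measured in $x$, $x-1$ or $1/x$, according to the type of $u$.

**Lemma 9.** *Let $\{e,e',e''\}=\{0,1,\infty\}$.*

(a) *At a wide cusp over $e$ we have $y(u)=e$, $0<h(u)<1$ and $f(u)=\pm2\cos\pi h(u)$, with a sign depending only on $e$. The denominator of $h(u)$ is $m(u)$. At a narrow cusp, $h(u)$ is an integer.*

(b) *If $y(u)=e$ at a cusp over $e'$, then $\alpha_e=0$ and $h(u)^2=2\alpha_{e''}\neq0$.*

(c) *At all narrow cusps over $e$ with $y(u)=e$, the order has one and the same value $h_e$. It equals 1 if $\alpha_e\ne0$ or $\delta=0$.*

*Proof.* (a) In the coordinates $A,B$ of Lemma 2, the conic in (F3) is $AB=\mathrm{const}$. It is nondegenerate because $AB\ne0$, so (F3) applies. At a narrow cusp, $y$ is locally single-valued in $x$.

(b) Take $e=0$ and $e'=1$, so that $y\sim c(x-1)^h$. If $\beta\neq0$, the $\beta$-term dominates all other terms of (1). So $\beta=0$, and the leading terms give $h(h-1)=h^2/2-h+\alpha$.

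(c) Take $e=0$, so that $y\sim cx^h$. If $h>1$, the same comparison gives $\beta=0$ and $(h-1)^2=2\delta$. If $h=1$ and $\beta=0$, the leading terms give $\delta=0$. ∎

**Lemma 10.** *Let $w$ be a wide cusp over $0$. Suppose that for some $g\in G_y$ the function $\tilde x$ vanishes at $w$ to order $n\ge3$ in $x$. Then $h(w)\in\{\frac12,\rho\}$, where $\rho$ depends only on the parameters. In the PH-class one may take $\rho=\frac13$.*

*Proof.* Let $q$ be the modular parameter at $w$, so that $x=16q+\cdots$. Put $h=h(w)$, $D=q\,d/dq$, $W=Dy/y$ and $\eta=x/y$. Both $y$ and $\eta$ tend to zero. Equation (1) reads

$$
DW-\frac{W^2y}{2(y-1)}=\Phi(y)+\eta\Big\{\frac{(1-W)^2-2\delta}{2(1-\eta)}+\beta(1-\eta)\Big\}+O(y\eta),
$$

where

$$
\Phi(y)=\alpha y(y-1)-\frac{\gamma y}{y-1}=(\gamma-\alpha)y+(\alpha+\gamma)y^2+\cdots .
$$

The equation in $\tilde x$ says that the same left side equals $n^2\Phi(y)+O(\tilde x/y)$. Here $\tilde x/y=o(y\eta)$. In particular, $W=h+O(y)$. Subtracting the two equations gives

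$$
(n^2-1)\Phi(y)=\kappa\eta+(\kappa-2\beta)\eta^2+O(\eta^3)+O(y\eta),\qquad \kappa=\tfrac12(1-h)^2+\beta-\delta .
$$

Suppose $\kappa\ne0$. Then $\eta$ has the order of $y$, or of $y^2$ when $\alpha=\gamma\ne0$. This gives $h=\frac12$ or $h=\frac13$ respectively.

Suppose $\kappa=0$. Then $h=1-\sqrt{2\delta-2\beta}$, and $\beta\neq0$ by (F3). If in addition $\alpha=\gamma\ne0$, the terms $y^2$ and $\eta^2$ can balance only for $h=\frac12$.

So we take $\rho=\frac13$ if $\alpha=\gamma\ne0$, and $\rho=1-\sqrt{2\delta-2\beta}$ otherwise. In the PH-class $\kappa\ne0$ by (F2), so only $\frac12$ and $\frac13$ occur. ∎

*Proof of Theorem 8.* The group $G_y$ is discrete and contains the lattice $G$, so $[G_y:G]<\infty$. Suppose that $g\in G_y\setminus\Gamma(2)$. Since $g$ permutes the cusps, it is represented by an integer matrix with coprime entries and determinant $n\ge1$. Write $gu=k(u)u'$ with $u'$ primitive. Then

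$$
y(u')=y(u),\qquad h(u)=\frac{k(u)^2}{n}\,h(u').\tag{11}
$$

*Step 1: every type contains wide cusps.* Suppose that one type is entirely narrow. Then $\Gamma(2)$ acts on the branches through a cyclic group generated by $T_u$, for any $u$ of another type. So $d=m(u)$. Lemma 2(a) gives $m(u)\le2$, a contradiction.

*Step 2: invariant lines.* For each prime $p\mid n$, the matrix $g\bmod p$ has rank one. Its kernel $\ell_p$ equals its image. Otherwise all powers of $g$ would be nonzero modulo $p$, and none could represent an element of $G$. Applying this to the products $g_1g$ with $g_1\in G$ shows that $G$ fixes $\ell_p$.

*Step 3: $n$ is odd, $n\geq3$, and $g$ fixes a type.* If $n$ is even, $g$ sends both types $e,e''$ different from $e'=\ell_2$ to $e'$. Apply Lemma 9(a,b) to a wide cusp of each of these types. The first gives $\alpha_{e''}\ne0$ and the second gives $\alpha_{e''}=0$, a contradiction.

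So $n$ is odd, and $g$ permutes the types. A 3-cycle is excluded by Lemma 9(b) in the same way. If $n=1$, then by (11) and Lemma 9(a), $g$ takes wide cusps to wide cusps of the same type. This forces $g\in\Gamma(2)$, so $n\geq 3$.

*Step 4: a counting inequality.* Let $\mathcal K$ be the set of cusps lying outside all the lines $\ell_p$. These are the cusps with $k(u)=1$. By Step 2, the width $m$ of a cusp in $\mathcal K$ is divisible by every prime $p\mid n$.

Among the $m$ neighbours of a given type in one period, exactly $m\prod_{p\mid n}(1-1/p)$ lie in $\mathcal K$. Suppose that $f$ takes at most $r$ values on the $\mathcal K$-cusps of one type. Then Lemma 2(b) gives, for the $\mathcal K$-cusps of the other two types,

$$
\varphi(m)\le m\prod_{p\mid n}\Big(1-\frac1p\Big)\le2r ,\tag{12}
$$

where $\varphi$ is Euler's function.

*Step 5: $f$ is constant on the $\mathcal K$-cusps of each type.* For $u\in\mathcal K$ we have $h(u)=h(u')/n$. If $g$ moves the type of $u$, then $h(u')$ is determined by Lemma 9(b), and the claim follows.

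Now let $g$ fix the type of $u$. By symmetry we may take it to be $0$. Apply Lemma 9(c) if $u'$ is narrow, and Lemma 10 with $g^{-1}$ if $u'$ is wide. We obtain

$$
h(u)\in\Big\{\frac{h_0}n,\ \frac1{2n},\ \frac\rho n\Big\}.\tag{13}
$$

It remains to show that $u'$ cannot be wide.

Suppose first that $y$ is in the PH-class and $u'$ is wide. Then $h(u)=1/m$ with $m=2n$ or $3n$. Replace $u$ by a cusp congruent to $su$, where $s$ is a unit modulo a common multiple of $2n$ and the denominator of $\xi$. This preserves the type and the set $\mathcal K$. By (5), it changes $h(u)$ to $\pm s\,h(u)$ modulo 2. So we can obtain $h=k/m$ with $k$ odd, prime to $m$, and $1<k<m$. This contradicts (13).

Outside the PH-class, all widths are prime powers by Corollary 4. So $n$ and the widths in $\mathcal K$ are powers of one odd prime $p$, and the value $1/(2n)$ does not occur in (13). By (12) with $r=2$, the $\mathcal K$-cusps over $1$ have width $p$. So $f$ takes at most $p-1$ values on them. Applying (12) again gives $m(u)=p$. But if $u'$ were wide, we would have $h(u)<1/p$, which contradicts Lemma 9(a).

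*Step 6.* Now (12) holds with $r=1$ for all types. So $n$ is a power of 3, and all cusps in $\mathcal K$ have width 3.

A cusp in $\ell_3$ has all its neighbours in $\mathcal K$. Its sequence $a_j$ therefore has period 2, so the cusp is narrow.

Thus $G$ lies in the stabilizer $G_0$ of $\ell_3$ in $\Gamma(2)$ and has the same width as $G_0$ at every cusp. The covering of compact curves is unramified, and the curve of $G_0$ has genus zero. Hence $G=G_0$. ∎

## 6. Picard's and Hitchin's solutions, revisited

Hitchin's algebraic solutions are obtained from Picard's by the Bäcklund transformation [1, Sect. 4.2]

$$
y\mapsto y+\frac{y(y-1)(y-x)}{x(x-1)y_x-y^2+y}.\tag{14}
$$

The group $\Gamma(2)\cap\Gamma_0(3)$ has the classical Hauptmodul $z=3\vartheta_3^2(3\tau)/\vartheta_3^2(\tau)$. Its cusps are $z=0,\pm1,\pm3,\infty$, and

$$
x(\tau)=\frac{(z-1)^3(z+3)}{16z},\qquad x(3\tau)=\frac{(z-1)(z+3)^3}{16z^3}.
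$$

**Theorem 11.** *For the algebraic solutions of Picard and Hitchin one has $G_y=G$, with exactly one exception up to the choice of a branch. The exception is Picard's solution*

$$
y=\frac{(z-1)(z+3)}{4z}=\frac{\vartheta_4(\tau)\,\vartheta_4(3\tau)}{\vartheta_3(\tau)\,\vartheta_3(3\tau)},\tag{15}
$$

*which is (2) with $(\nu,\mu,N)=(3,1,3)$. For it, $[G_y:G]=2$, and $G_y$ contains the elliptic involution $\tau\mapsto\dfrac{3\tau-2}{6\tau-3}$. In particular, $G_y$ is not free and does not lie in $\Gamma(1)$.*

*Proof.* The Picard solutions with $d\le2$ are $\pm\sqrt x$, $1\pm\sqrt{1-x}$ and $x\pm\sqrt{x^2-x}$. The map (14) interchanges the two signs. In each case $x\in\mathbb C(y)$, so $G_y=G$.

By Theorem 8, it remains to treat the four-branch solutions. These come from torsion points of order 3 or 6. Picard's are

$$
-\frac{(z-1)^2}{4z},\qquad \frac{(z-1)^2}4,\qquad-\frac{(z-1)(z+3)}4,\qquad\frac{(z-1)(z+3)}{4z}.
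$$

The first is a root of the 3-division polynomial of Legendre's curve, and the others are its translates by points of order 2.

Suppose $G_y\neq G$. For both sets of parameters, Lemma 9(b) shows that no type is moved, and Lemma 9(c) gives $h_e=1$. By Steps 5 and 6 above, $h=\frac13$ at every wide cusp. The first two solutions have $h=\frac23$ at $z=1$, and the third has $h=\frac23$ at $z=-1$. Their images under (14) have the same $f$, and hence the same orders at wide cusps. The image of the fourth solution is $(1-z)/2$, which generates the function field. So only (15) remains.

The function (15) has degree 2 in $z$, so $[G_y:G]\le2$. It satisfies

$$
y^4=x(\tau)\,x(3\tau),\qquad (1-y)^4=(1-x(\tau))(1-x(3\tau)).
$$

These identities are Legendre's modular equation of degree three, and they give the theta-formula in (15). The expansion $y=1-4q+\cdots$ identifies $(\nu,\mu,N)$.

Finally,

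$$
\begin{pmatrix}3&-2\\6&-3\end{pmatrix}=\begin{pmatrix}1&-2\\2&-3\end{pmatrix}\begin{pmatrix}3&0\\0&1\end{pmatrix}
$$

is an involution, and its first factor lies in $\Gamma(2)$. So it interchanges $x(\tau)$ and $x(3\tau)$. It therefore fixes $y^4$ and $(1-y)^4$, and hence fixes $y$. ∎

The argument in [1] examines only transformations from $\Gamma(1)$, which is why this involution does not appear there.

**Remark.** Other parameters give further exceptions in the four-branch family. Direct substitution shows that the square of (15) solves (1) with $(\alpha,\beta,\gamma,\delta)=(0,0,\frac12,\frac12)$. Likewise, $y=x(3\tau)$ solves (1) with parameters $(0,0,0,2)$.

Theorem 5 covers every solution of (1), but our description of $G_y$ is not complete. Outside the solutions of Picard and Hitchin, we have not listed all exceptions in the four-branch family. Nor have we determined $G_y$ for algebraic solutions that are of Riccati type or have at most two branches.
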